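# Uniqueness for the coalescing–fragmentating Wasserstein diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $dX=\mathrm{pr}_X\,dW+b(X)\,dt$ for the quantile function of a diffusion on the Wasserstein space $\mathcal P_2(\mathbb R)$. We prove uniqueness in law for every Borel drift $b$ that is bounded in variation norm. The initial measure may be any finitely supported measure, or almost any measure under the von Renesse–Sturm entropic measure. For these initial data, this proves Konarovskyi's uniqueness conjecture for the coalescing–fragmentating Wasserstein dynamics, which can have infinitely many particles at a dense set of times. For $b=0$ we obtain pathwise uniqueness and strong existence from entropic-almost every initial measure. The main tool is a gradient estimate for the coalescing flow that is uniform in the masses and positions of the particles.

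## 1. Introduction

Let $H=L^2(0,1)$, with norm $\|\cdot\|$, and let $\mathcal C\subset H$ be the closed cone of nondecreasing functions, taken right-continuous. The map $x\mapsto \mathrm{Leb}\circ x^{-1}$ is an isometry from $\mathcal C$ onto $\mathcal P_2(\mathbb R)$. The set $\mathcal S\subset\mathcal C$ of step functions corresponds to the finitely supported measures. Let $N(x)$ be the number of jumps of $x\in\mathcal S$, and set $N=\infty$ off $\mathcal S$.

Let $\mathrm{pr}_x$ be the orthogonal projection onto the $\sigma(x)$-measurable functions, and let $W$ be a cylindrical Wiener process on $H$. We consider

$$dX_t=\mathrm{pr}_{X_t}\,dW_t+b(X_t)\,dt,\qquad X_0=g. \tag{1.1}$$

A *solution* is a continuous adapted $\mathcal C$-valued process, on some filtered probability space carrying $W$, that satisfies (1.1) and $\int_0^TN(X_t)\,dt<\infty$ almost surely for every $T$. The last condition says that the stochastic integral exists, since $\|\mathrm{pr}_x\|_{HS}^2=N(x)+1$. In particular, only the values of $b$ on $\mathcal S$ matter. The steps of $X_t$ are particles, and each diffuses at a rate inversely proportional to its mass.

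### Previous results

For $b=0$, equation (1.1) describes the *modified massive Arratia flow*. Konarovskyi [4, 5] constructed it for $g\in L^p$, $p>2$. Konarovskyi and von Renesse [8] showed that its short-time asymptotics are governed by the Wasserstein distance. Marx [10] obtained it as a subsequential limit of smooth flows, and listed uniqueness in law and strong existence as open. Both are elementary for $g\in\mathcal S$. To my knowledge, neither was known for any non-atomic initial measure.

For a bounded $\xi\in\mathcal C$, the drift

$$b(x)=\xi-\mathrm{pr}_x\xi \tag{1.2}$$

gives the *coalescing–fragmentating Wasserstein dynamics* (CFWD). Konarovskyi and von Renesse [9] constructed it by Dirichlet forms, up to a possibly finite lifetime, as a reversible Brownian motion on Wasserstein space. Konarovskyi [7] proved by particle approximation that a solution exists for every $g\in\mathcal C\cap L^p$, $p>2$. He conjectured uniqueness in law, and noted that without it the two constructions could not be identified.

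Here the problem is infinite-dimensional even if one starts from a single particle. When $\xi$ takes infinitely many values, $N(X_t)=\infty$ on a dense set of times [6]. The simplest case, with two particles, is the equation for sticky Brownian motion, which is unique in law and has no strong solution [2, 3].

### New results

For a function $k$ of bounded variation, write $dk$ for its derivative measure on $(0,1)$, and set $\bar k=\int_0^1k$ and

$$|k|_V=|\bar k|+|dk|\big((0,1)\big).$$

Then $\|k\|\le|k|_V$. Throughout the paper, $b:\mathcal S\to H$ is Borel and

$$\sup_{x\in\mathcal S}|b(x)|_V\le\beta<\infty. \tag{1.3}$$

No continuity is assumed, and $b(x)$ need not lie in the range of the noise. Call $b$ *inward* if, for every $x$, the measure $db(x)$ is nonnegative off the jump set of $x$. The drift (1.2) is inward and satisfies (1.3).

**Theorem 1.**

(a) *For every $g\in\mathcal S$, uniqueness in law holds for (1.1).*

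(b) *If $b$ is inward, a solution exists for every $g\in\mathcal S$. The solutions form a Markov process whose transition kernels $Q_t$ live on $\mathcal S$ and are given by the convergent series (5.1). For bounded Borel $f$, $x,y\in\mathcal S$ and $0<t\le1$,*

$$|Q_tf(x)-Q_tf(y)|\le C_\beta\,2^{N(x)+N(y)}\,t^{-1/2}\,\|f\|_\infty\,|x-y|_V. \tag{1.4}$$

The set $\mathcal S$ is the natural state space. It carries the reversible measure of [9], and every solution with bounded initial condition belongs to it almost surely at each fixed $t>0$ (Lemma 2.2).

The entropic measure $\mathbb Q^\theta$, $\theta>0$, is the reversible measure of the Wasserstein diffusion of von Renesse and Sturm [11]. Under $\mathbb Q^\theta$, we have $g(0+)=0$ and $dg$ is a Dirichlet process with intensity $\theta\,\mathrm{Leb}$. Thus $g$ is strictly increasing, and the corresponding measure has no atoms.

**Theorem 2.** *Let $\theta>0$. For $\mathbb Q^\theta$-almost every $g$, uniqueness in law holds for (1.1), for every $b$ satisfying (1.3). For these $g$ and $b=0$, the equation has a strong solution and pathwise uniqueness holds.*

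Section 6 gives a deterministic sufficient condition on $g$. For such $g$, all limit points of the approximations in [10] therefore have the same law.

**Corollary 3.** *Let $\xi\in\mathcal C$ be bounded. The CFWD has exactly one solution in law from every $g\in\mathcal S$ and from $\mathbb Q^\theta$-almost every $g$. Its semigroup is symmetric with respect to the Konarovskyi–von Renesse measure (5.2). Whenever the process of [9] is conservative, it coincides with the process of [7] for almost every starting point.*

**What is not proved.** These results do not cover $g(u)=u$, even for $b=0$. The questions of [7, 10] thus remain open for general initial data. For bounded $g$, Theorem 1 and Lemma 2.2 show that non-uniqueness could only arise at time $0$: the law of a solution after any positive time is determined by its law at that time.

**Method.** We treat fragmentation as a perturbation of the coalescing flow, following the general scheme of Stroock and Varadhan [13]. This requires a bound on the effect of opening a new gap inside a particle. The bound must be uniform in the masses, which can be arbitrarily small. We prove such a bound with the integrable singularity $t^{-1/2}$, at the cost of a factor $2$ per gap. The cost is affordable because distinct gaps are negatively correlated, which gives $N(X_t)$ exponential moments of all orders.

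## 2. The gap measure

Write $G_q(k)=dk(\{q\})$ for the *gap* of $k$ at $q$, and $J(k)=\{q:G_q(k)\ne0\}$. For finite $S\subset(0,1)$, let $\mathrm{pr}_S$ be the projection onto step functions with jumps in $S$, and let $\mathcal C_S=\{x\in\mathcal S:J(x)\subset S\}$.

For bounded Borel $\phi$ on $(0,1)$, set $\phi(0)=\phi(1)=0$. Let $I_S\phi$ be the piecewise linear interpolation of $\phi$ at $S\cup\{0,1\}$. Integration by parts gives

$$d(\mathrm{pr}_Sk)(\phi)=-\big((I_S\phi)',k\big)=dk(I_S\phi).$$

So $\mathrm{pr}_S$ preserves the mean and divides the mass of $dk$ at $q\notin S$ between the two neighbours of $q$ in $S\cup\{0,1\}$. Mass sent to $0$ or $1$ is discarded. Hence $|\mathrm{pr}_Sk|_V\le|k|_V$. For bounded $x\in\mathcal C$, we also have $G_q(\mathrm{pr}_Sx)\ge G_q(x)$ for $q\in S$, and

$$\sum_{q\in S}\big(G_q(\mathrm{pr}_Sx)-G_q(x)\big)\le dx(S^c),\qquad |x-\mathrm{pr}_Sx|_V\le2\,dx(S^c). \tag{2.1}$$

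If $S\subset J(x)$, then $\mathrm{pr}_S\mathrm{pr}_x=\mathrm{pr}_S$. Therefore, up to the first time that a gap of $X$ in $S$ vanishes,

$$\mathrm{pr}_SX_t=\mathrm{pr}_S\Big(g+W_t+\int_0^tb(X_s)\,ds\Big). \tag{2.2}$$

In the rest of this section, $X$ is any solution with bounded $g$. Put $\nu_t=dX_t$ (the derivative in the space variable) and $\mathsf b_t=db(X_t)$.

**Lemma 2.1.** *For every bounded Borel $\phi$, almost surely for all $t$,*

$$\nu_t(\phi)=\nu_0(\phi)+M^\phi_t+\int_0^t\mathsf b_s(\phi)\,ds,\qquad M_t^\phi=-\int_0^t\big((I_{J(X_s)}\phi)',dW_s\big),$$

*and $M^\phi$ is a continuous martingale.*

*Proof.* For $\phi\in C_c^1(0,1)$, test (1.1) against $-\phi'$ and use $\mathrm{pr}_S\phi'=(I_S\phi)'$.

Suppose the statement holds for functions $0\le\phi_k\uparrow\phi$, with $\phi$ bounded. The expectations $\mathbb E\nu_T(\phi_k)$ are bounded, so $M_T^{\phi_k}$ converges in $L^1$. By Doob's inequality, $M^{\phi_k}$ converges uniformly on $[0,T]$, in probability, to a continuous martingale. Hence $\langle M^{\phi_k}-M^{\phi_l}\rangle_T\to0$ in probability, and the integrands converge in $L^2([0,T];H)$ in probability. They also converge pointwise to $(I_{J(X_s)}\phi)'$. Since $\nu_t(\phi_k)\uparrow\nu_t(\phi)$ for all $t$, the statement holds for $\phi$.

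This gives the statement for $\phi=1$, and the monotone class theorem finishes the proof. ∎

For Borel sets $A,A'$, the covariation rate of $\nu_s(A)$ and $\nu_s(A')$ is therefore

$$\Gamma_s(A,A')=\sum_{(q,q')}\frac{\big(1_A(q')-1_A(q)\big)\big(1_{A'}(q')-1_{A'}(q)\big)}{q'-q}, \tag{2.3}$$

where $q<q'$ run over consecutive points of $J(X_s)\cup\{0,1\}$. Thus $\Gamma_s(A,A')\le0$ for disjoint sets, and $\Gamma_s(A,A)\ge1$ when $\nu_s(A)>0$.

Let $F_t(r)=\mathbb P(|B_t|<r)$ for $r\ge0$, where $B$ is a standard Brownian motion. Then $F_0=1_{(0,\infty)}$. For $t>0$, the function $F_t$ is increasing and concave, and

$$\partial_tF=\tfrac12F'',\qquad F_t(0)=F_t''(0)=0,\qquad F_t'\le t^{-1/2}.$$

Let $c\ge1$, and consider a time interval on which $\nu_s(A)>0$ implies $\Gamma_s(A,A)\ge c^2$. On that interval, Itô's formula shows that

$$s\mapsto F_{t-s}\big(\nu_s(A)/c\big)\quad\text{has drift at most}\quad|\mathsf b_s|(A)\,(t-s)^{-1/2}. \tag{2.4}$$

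We may always take $c=1$.

**Lemma 2.2.** *For $z\ge1$ and $t>0$,*

$$\mathbb E\,z^{N(X_t)}\le e^{2z\beta\sqrt t}\,\min\big(z^{N(g)},\,e^{z|g|_V/\sqrt t}\big). \tag{2.5}$$

*If $g\in\mathcal S$, let $\eta_t$ be the restriction of $\nu_t$ to $J(g)^c$, and let $|\eta_t|$ be its mass. Then*

$$\mathbb E|\eta_t|\le\beta t,\qquad\mathbb P(\eta_t\ne0)\le2\beta\sqrt t,\qquad\mathbb E\big[|\eta_t|;\ \eta_t\text{ has at least two atoms}\big]\le4\beta^2t^{3/2}. \tag{2.6}$$

*Proof.* Take a finite partition $(A_j)$ of $(0,1)$ and put $Z_j(s)=F_{t-s}(\nu_s(A_j))$. Distinct $Z_j$ have nonpositive covariation. By (2.4), the product $\Pi_s=\prod_j(1+(z-1)Z_j(s))$ has drift at most $z\beta(t-s)^{-1/2}\Pi_s$. Letting $s\uparrow t$ and using Fatou's lemma,

$$\mathbb E\,z^{\#\{j:\ \nu_t(A_j)>0\}}\le e^{2z\beta\sqrt t}\,\Pi_0.$$

The minimum in (2.5) bounds $\Pi_0$. Refining along dyadic partitions proves (2.5).

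The first bound in (2.6) follows from Lemma 2.1. For the others, let $(A_j)$ partition $J(g)^c$. By (2.4), $\mathbb E\sum_jZ_j(s)\le2\beta\sqrt t$, which gives the second bound. The nonnegative process $\sum_{i\ne j}\nu_s(A_i)Z_j(s)$ starts at zero and has drift at most

$$\beta\sum_jZ_j(s)+\beta(t-s)^{-1/2}|\eta_s|.$$

Its expectation at time $t$ is therefore at most $4\beta^2t^{3/2}$. Refining the partition gives the third bound. ∎

We will use the standard fact that, under a regular conditional law given the past at time $t$, the shifted process is a solution started from $X_t$ (see [13, Chapter 6]).

## 3. Estimates for the coalescing flow

Let $b=0$ and $y\in\mathcal S$. By Lemma 2.1, each $\nu_t(A)$ is a nonnegative martingale, so a zero gap never opens. By (2.2), the solution equals $y+\mathrm{pr}_{J(y)}W_t$ until a gap closes, and then continues in the same way with fewer gaps. This defines a pathwise unique strong solution, the *coalescing flow*. It is a strong Markov process, and we write $P_t$ for its semigroup.

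For Borel $f$ on $\mathcal S$, set

$$\|f\|_*=\sup_{x\in\mathcal S}2^{-N(x)}|f(x)|.$$

Since $N$ does not increase along the flow, $P_t$ is a contraction for this norm.

**Lemma 3.1 (coupling).** *Let $X$ solve (1.1) with $g\in\mathcal S$. Let $Y$ be the coalescing flow from $y\in\mathcal S$, driven by the same $W$. Then*

$$\mathbb E|X_T-Y_T|_V\le2^{N(y)+2}\big(|g-y|_V+\beta T\big).$$

*Proof.* Put $a=|g-y|_V+\beta T$ and $n=N(y)$. Start with $\tau_0=0$ and $S_0=J(g)\cap J(y)$. Let $\tau_{k+1}$ be the first time after $\tau_k$ at which a gap in $S_k$ vanishes for $X$ or for $Y$, truncated at $T$. Obtain $S_{k+1}$ from $S_k$ by deleting the points where this has happened. Then $\tau_{n+1}=T$.

Let $D_k(t)=(\nu^X_t+\nu^Y_t)(S_k^c)$. By Lemma 2.1,

$$\mathbb ED_k(\tau_{k+1})\le\mathbb ED_k(\tau_k)+\beta\,\mathbb E(\tau_{k+1}-\tau_k).$$

For $t\le\tau_{k+1}$, (2.2) gives $|\mathrm{pr}_{S_k}(X_t-Y_t)|_V\le a$. Hence, by (2.1),

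$$\sum_{q\in S_k}|G_q(X_t)-G_q(Y_t)|\le a+D_k(t),\qquad|X_t-Y_t|_V\le a+2D_k(t).$$

At a deleted point one of the two gaps is zero, so their sum equals their absolute difference. Thus

$$D_{k+1}(\tau_{k+1})+a\le2\big(D_k(\tau_{k+1})+a\big).$$

Since $D_0(0)\le|g-y|_V$, iteration gives $\mathbb E[D_n(T)+a]\le2^n(D_0(0)+a+\beta T)\le2^{n+1}a$. The lemma follows. ∎

The next estimate is the key one. Its constants do not depend on the locations of the points of $S$.

**Proposition 3.2 (gradient estimate).** *Let $\|f\|_*\le1$, $t>0$, $\#S=n$ and $x,y\in\mathcal C_S$. Then*

$$|P_tf(x)-P_tf(\mathrm{pr}_{S\setminus\{q\}}x)|\le2^{n+1}F_t(G_q(x))\qquad(q\in S), \tag{3.1}$$

$$|P_tf(x)-P_tf(y)|\le6\cdot2^n\,t^{-1/2}\,|x-y|_V. \tag{3.2}$$

*Proof.* Write $u(t,x)=P_tf(x)$ and $x_s=x+\mathrm{pr}_SW_s$. Then $|u|\le2^n$ on $\mathcal C_S$. If $\tau\le t$ is a stopping time and all gaps of $x_s$ in $S$ are positive for $s<\tau$, the strong Markov property gives

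$$u(t,x)=\mathbb E\,u(t-\tau,x_\tau). \tag{3.3}$$

We prove both estimates by induction on $n$.

*Proof of (3.1).* Let $\tau$ be the first time that a gap of $x_s$ in $S$ is zero, truncated at $t$. Put $z=x_\tau$ and $z'=\mathrm{pr}_{S\setminus\{q\}}z$. Projection only increases the remaining gaps, so (3.3) applies with the same $\tau$ to the projected process. The difference in (3.1) is therefore $\mathbb E[u(t-\tau,z)-u(t-\tau,z')]$. We claim that

$$|u(t-\tau,z)-u(t-\tau,z')|\le2^{n+1}F_{t-\tau}(G_q(z)). \tag{3.4}$$

If $G_q(z)=0$, then $z=z'$. If $G_q(z)>0$ and $\tau=t$, use $|u|\le2^n$. These are the only cases when $n=1$.

Otherwise $\tau<t$ and $G_j(z)=0$ for some $j\in S\setminus\{q\}$. Then $z\in\mathcal C_{S\setminus\{j\}}$ and $z'\in\mathcal C_{S\setminus\{q\}}$, and they have the same image $z''$ under $\mathrm{pr}_{S\setminus\{j,q\}}$. Moreover $G_j(z')\le G_q(z)$ by (2.1). The induction hypothesis, applied to the pairs $(z,z'')$ and $(z',z'')$, bounds each of the two differences by $2^nF_{t-\tau}(G_q(z))$. This proves (3.4).

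Finally, $\mathbb EF_{t-\tau}(G_q(z))\le F_t(G_q(x))$ by (2.4), and (3.1) follows.

*Proof of (3.2).* We use a coupling by change of measure, as in [1]. Put $k=y-x$ and

$$y_s=y+\mathrm{pr}_S(W_s-sk/t)=x_s+(1-s/t)k.$$

Let $\tau$ be the first time that a gap in $S$ is zero for $x_s$ or $y_s$, truncated at $t$. By Girsanov's theorem, (3.3) holds for $y_s$ under a measure of relative entropy $\|k\|^2/(2t)$. Pinsker's inequality gives

$$|u(t,y)-u(t,x)|\le2^nt^{-1/2}|k|_V+\mathbb E\,|u(t-\tau,y_\tau)-u(t-\tau,x_\tau)|.$$

If $\tau=t$, then $x_\tau=y_\tau$. Otherwise some $j\in S$ has gap zero in one of these configurations, and gap at most $(1-\tau/t)|k|_V$ in the other. Apply $\mathrm{pr}_{S\setminus\{j\}}$ to both. Estimate the resulting change by (3.1), and use the induction hypothesis for the projected pair.

Since $(1-\tau/t)(t-\tau)^{-1/2}\le t^{-1/2}$, we obtain (3.2) with a constant $c_n$ satisfying $c_0=1$ and $c_n=2^n+2^{n+1}+c_{n-1}$. Hence $c_n\le6\cdot2^n$. ∎

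Put $e_0=1$ and $e_q=1_{[q,1)}-(1-q)$ for $0<q<1$, so that $|e_q|_V=1$. Every $k$ of bounded variation can be written as

$$k=\int_{[0,1)}e_q\,\hat k(dq),\qquad\hat k=\bar k\,\delta_0+dk.$$

**Lemma 3.3 (differentiability).** *Let $\|f\|_*\le1$, $t>0$ and $x\in\mathcal S$. For every $q\in[0,1)$, the limit*

$$\psi_tf(q,x)=\lim_{r\downarrow0}\frac{P_tf(x+re_q)-P_tf(x)}r$$

*exists. It is jointly Borel and bounded by $12\cdot2^{N(x)}t^{-1/2}$. For fixed $q$, it is continuous in $(t,x)$ when $J(x)$ is held fixed. Write $DP_tf(x)[k]=\int\psi_tf(q,x)\,\hat k(dq)$.*

*For each $t,x$ and $\varepsilon>0$ there are $C,\rho_0>0$, independent of $f$, with the following property. Let $S'=J(x)$, or let $S'=J(x)\cup\{q\}$ with $q$ at distance at least $\varepsilon$ from $J(x)\cup\{0,1\}$. If $y,z\in\mathcal C_{S'}$ and $|t'-t|,\ |y-x|_V,\ |z-x|_V\le\rho\le\rho_0$, then*

$$\big|P_{t'}f(z)-P_{t'}f(y)-DP_tf(x)[z-y]\big|\le C\rho\,|z-y|_V. \tag{3.5}$$

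*Proof.* By (3.3), $u=P_\cdot f$ has the mean value property for space-time Brownian motion on each open face $\{J=S\}$. It is therefore a smooth solution of the heat equation there.

Let $S=J(x)$ and $q\in(0,1)\setminus S$. Put $v=e_q-\mathrm{pr}_Se_q$, which is orthogonal to $\mathcal C_S$. If $m_-,m_+\ge\varepsilon$ are the distances from $q$ to its neighbours in $S\cup\{0,1\}$, then

$$\|v\|^2=\frac{m_-m_+}{m_-+m_+}\in[\varepsilon/2,1].$$

Near $x$, the points of $\mathcal C_{S\cup\{q\}}$ are exactly the points $y+rv$ with $y\in\mathcal C_S$ near $x$ and $r\ge0$ small. The neighbourhood can be chosen independently of $q$. The function

$$U(t,y,r)=u(t,y+rv)-u(t,y)$$

solves $\partial_tU=\frac12\Delta_yU+\frac12\|v\|^{-2}\partial_r^2U$ for $r>0$, and it is $O(r)$ by (3.1). Its odd extension in $r$ thus solves the same equation across $r=0$.

Interior estimates for the heat equation now show that $u$ is smooth up to $r=0$. Its first and second derivatives near $(t,x,0)$ are bounded in terms of $t,x,\varepsilon$ only. This proves (3.5), and the existence and continuity of $\psi$. The bound on $\psi$ follows from (3.2), and $\psi$ is Borel as a pointwise limit. ∎

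Define $K_tf(x)=DP_tf(x)[b(x)]$. By Lemma 3.3,

$$\|K_tf\|_*\le12\,\beta\,t^{-1/2}\,\|f\|_*. \tag{3.6}$$

## 4. Duhamel's formula and uniqueness

A solution may visit infinitely many faces of $\mathcal C$ in every time interval, so Itô's formula cannot be applied directly to $P_{T-t}f(X_t)$. We prove the identity we need by comparison with the coalescing flow over short intervals.

**Proposition 4.1.** *Let $X$ be any solution with $g\in\mathcal S$, and let $f$ be bounded and Lipschitz on $(\mathcal C,\|\cdot\|)$. Then*

$$\mathbb Ef(X_T)=P_Tf(g)+\int_0^T\mathbb E\big[K_{T-t}f(X_t)\big]\,dt. \tag{4.1}$$

*Proof.* Write $u_t=P_{T-t}f$, $\ell_{t,x}=DP_{T-t}f(x)$ and $\Theta(t)=\mathbb Eu_t(X_t)$. Constants $C$ may depend on $f,\beta,T,g$. Lemma 3.1 with $b=0$ gives, for $x,y,z\in\mathcal S$,

$$|u_t(z)-u_t(y)|\le C2^{N(y)}|z-y|_V,\qquad|\ell_{t,x}[k]|\le C2^{N(x)}|k|_V. \tag{4.2}$$

**Step 1: one time step.** Let $0\le t<t+\delta\le T$. Put $z=X_{t+\delta}$. Let $y$ be the value at time $t+\delta$ of the coalescing flow started from $X_t$ at time $t$ and driven by $W$. Define

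$$R_{t,\delta}=u_{t+\delta}(z)-u_{t+\delta}(y)-\ell_{t,X_t}[z-y].$$

We have $\mathbb E[u_{t+\delta}(y)\mid\mathcal F_t]=u_t(X_t)$. Apply Lemma 2.1 conditionally, to both processes, with $\phi=\psi_{T-t}f(\cdot,X_t)$. Together with (2.2) for $S=\emptyset$, which handles the means, this gives

$$\Theta(t+\delta)-\Theta(t)=\mathbb E\int_t^{t+\delta}\ell_{t,X_t}[b(X_s)]\,ds+\mathbb ER_{t,\delta}. \tag{4.3}$$

By (4.2) and Lemma 3.1,

$$\mathbb E\big[|R_{t,\delta}|\mid\mathcal F_t\big]\le C\,4^{N(X_t)}\,\delta. \tag{4.4}$$

In particular, $\Theta$ is Lipschitz by (2.5).

**Step 2: a sharper bound on the remainder.** Fix $\varepsilon>0$. For $x\in\mathcal S$, let $\gamma(x)$ be the minimum of $1$ and the positive gaps of $x$. Put

$$A_\varepsilon(x)=\big\{q\in(0,1):\ 0<\mathrm{dist}(q,J(x)\cup\{0,1\})<\varepsilon\big\}.$$

We claim that

$$\mathbb E\big[|R_{t,\delta}|\mid\mathcal F_t\big]\le C_1(X_t)\,\mathbb E\Big[\int_t^{t+\delta}|\mathsf b_s|(A_\varepsilon(X_t))\,ds\ \Big|\ \mathcal F_t\Big]+o(\delta). \tag{4.5}$$

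Here $C_1(x)=C2^{N(x)}(1+|x|_V)/\gamma(x)$ does not depend on $\varepsilon$, while $o(\delta)$ may depend on $t,X_t,\varepsilon$.

Condition on $\mathcal F_t$ and shift time, so that both processes start from a deterministic $x$ at time $0$. Write $S=J(x)$, $\gamma=\gamma(x)$, $A=A_\varepsilon(x)$, $A'=(S\cup A)^c$, and $a=\mathbb E\int_0^\delta|\mathsf b_s|(A)\,ds$. Let $\sigma$ be the first time at which

$$|\mathrm{pr}_SW_s|_V\ge\delta^{1/3},\qquad\text{or}\qquad\nu_s(A')\ge\delta^{1/3},\qquad\text{or}\qquad\nu_s(A)\ge\gamma/2.$$

Take $\delta$ so small that $2\delta^{1/3}+\beta\delta<\gamma/2$. By (2.1) and (2.2), no gap in $S$ closes in either process by time $\sigma\wedge\delta$.

The first alternative occurs by time $\delta$ with probability $o(\delta)$. So does the second. Indeed, $\varepsilon\nu_s(A')\le\nu_s(\phi)$ for $\phi=\mathrm{dist}(\cdot,S\cup\{0,1\})$. The process $\nu_s(\phi)$ starts at zero, has drift at most $\beta$, and has quadratic variation rate at most $1$ because $\phi$ is $1$-Lipschitz. For the third alternative, use $\mathbb E\nu_{\sigma\wedge\delta}(A)\le a$. Altogether,

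$$\mathbb P(\sigma\le\delta)\le2a/\gamma+o(\delta).$$

On $\{\sigma\le\delta\}$, both gap measures have mass at most $|x|_V+1$ at time $\sigma$. The means of $z$ and $y$ differ by at most $\beta\delta$. Lemma 2.1 therefore gives $\mathbb E[|z-y|_V\mid\mathcal F_\sigma]\le C(1+|x|_V)$ on this event. By (4.2), its contribution to $\mathbb E|R_{t,\delta}|$ satisfies (4.5).

Now work on $\{\sigma>\delta\}$, where $y=x+\mathrm{pr}_SW_\delta$ and $|\mathrm{pr}_Sz-y|_V\le\beta\delta$. Let $\eta$ be the restriction of $\nu_\delta$ to $S^c$. Put $\tilde z=z$ if $\eta$ is a single atom in $A'$, and $\tilde z=\mathrm{pr}_Sz$ otherwise. By (2.1),

$$|z-\tilde z|_V\le2\eta(A)+2|\eta|\,1_{\{\eta\text{ has at least two atoms}\}},\qquad|\tilde z-y|_V\le\beta\delta+2|\eta|.$$

Estimate (3.5) applies to $y$ and $\tilde z$ with $\rho=C\delta^{1/3}$. Using (4.2) to pass from $\tilde z$ to $z$, we get

$$|R_{t,\delta}|\le C_{t,x,\varepsilon}\,\delta^{1/3}\,|\tilde z-y|_V+C2^{N(x)}|z-\tilde z|_V.$$

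By (2.6) and $\mathbb E\eta(A)\le a$, this event contributes at most $C2^{N(x)}a+O(\delta^{4/3})$. This proves (4.5).

**Step 3: passage to the limit.** For fixed $t$, we have $\mathbb P(J(X_s)\ne J(X_t))\to0$ as $s\downarrow t$. This holds because existing gaps are continuous and new gaps are controlled by (2.6). Hence

$$p(\delta):=\frac1\delta\int_0^{T-\delta}\!\!\int_t^{t+\delta}\mathbb P\big(J(X_s)\ne J(X_t)\big)\,ds\,dt\longrightarrow0.$$

Fix $\Lambda>0$. Use (4.5) on $\{C_1(X_t)\le\Lambda\}$ and (4.4) on its complement. Estimate (4.4) also supplies domination for the $o(\delta)$ term. Since $A_\varepsilon(x)$ depends only on $J(x)$, replacing $A_\varepsilon(X_t)$ by $A_\varepsilon(X_s)$ costs at most $\Lambda\beta p(\delta)$. Thus

$$\limsup_{\delta\downarrow0}\frac1\delta\int_0^{T-\delta}\mathbb E|R_{t,\delta}|\,dt\le\Lambda\int_0^T\mathbb E\,|\mathsf b_s|(A_\varepsilon(X_s))\,ds+C\int_0^T\mathbb E\big[4^{N(X_t)};\,C_1(X_t)>\Lambda\big]\,dt.$$

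As $\varepsilon\downarrow0$, the sets $A_\varepsilon(x)$ decrease to $\emptyset$. Letting $\varepsilon\downarrow0$ and then $\Lambda\to\infty$ shows that the left side is zero.

We also have

$$\frac1\delta\int_0^{T-\delta}\!\!\int_t^{t+\delta}\mathbb E\,\big|\ell_{t,X_t}[b(X_s)]-\ell_{s,X_s}[b(X_s)]\big|\,ds\,dt\longrightarrow0.$$

Indeed, the event $J(X_t)\ne J(X_s)$ contributes at most $C\sqrt{p(\delta)}$, by (4.2), (2.5) and the Cauchy–Schwarz inequality. On the complementary event, the integrand is bounded by $C2^{N(X_s)}$. For fixed $s<T$ and $\omega$, it tends to zero there as $t\uparrow s$, by path continuity, Lemma 3.3 and dominated convergence in $q$.

Divide (4.3) by $\delta$, integrate over $t\in[0,T-\delta]$, and let $\delta\downarrow0$. The left side tends to $\Theta(T)-\Theta(0)$, and we obtain (4.1). ∎

**Proof of Theorem 1(a).** Let $\pi_t,\pi_t'$ be the marginal laws of two solutions from $g\in\mathcal S$, and put

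$$d(t)=\int2^{N}\,d|\pi_t-\pi_t'|.$$

This function is locally bounded by (2.5).

The condition $N(x)\ge k$ holds exactly when $dx$ charges $k$ disjoint open intervals. So $N$ is lower semicontinuous on $\mathcal C$, and $2^N$ is an increasing limit of nonnegative bounded Lipschitz functions. Multiplying these by Lipschitz functions bounded by $1$, we find

$$d(t)=\sup\big\{|\pi_t(f)-\pi_t'(f)|:\ f\text{ bounded Lipschitz},\ \|f\|_*\le1\big\}.$$

In particular, $d$ is lower semicontinuous. By (4.1) and (3.6),

$$d(T)\le12\beta\int_0^T(T-t)^{-1/2}\,d(t)\,dt.$$

One iteration gives $d(T)\le(12\beta)^2\pi\int_0^Td(t)\,dt$, so $d=0$ by Gronwall's lemma.

Thus the one-time marginals are unique for every starting point in $\mathcal S$. Since $X_t\in\mathcal S$ almost surely for each $t$, conditioning successively at finitely many times gives uniqueness of all finite-dimensional distributions. ∎

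## 5. Existence and reversibility

**Proof of Theorem 1(b).** Define

$$Q_t=P_t+\sum_{k\ge1}\int_{\substack{t_1,\dots,t_k>0\\t_1+\dots+t_k<t}}P_{t-t_1-\dots-t_k}K_{t_1}\cdots K_{t_k}\,dt_1\cdots dt_k, \tag{5.1}$$

with the integrals taken pointwise. By (3.6), the $k$th term has operator norm at most $(12\beta\sqrt{\pi t})^k/\Gamma(1+k/2)$ for $\|\cdot\|_*$. So the series converges, locally uniformly in $t$.

We can also write $Q_t=P_t+\int_0^tP_{t-s}\tilde K_s\,ds$, where $\tilde K_s$ has norm at most $C_\beta s^{-1/2}$ for $s\le1$. Then (3.2) gives (1.4). It remains to show that $Q_t$ is the semigroup of a solution.

*Approximation.* Let $\hat b_\pm(x)$ be the positive and negative parts of $\widehat{b(x)}$. Let $X^\varepsilon$ be the coalescing flow with additional jumps $x\to x\pm\varepsilon e_q$ at rate $\varepsilon^{-1}\hat b_\pm(x)(dq)$. Jumps that would leave $\mathcal C$ are suppressed. Since $b$ is inward, for fixed $x$ no jump is suppressed once $\varepsilon$ is small.

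The total jump rate is at most $\beta/\varepsilon$, and each jump adds at most one gap. Let $B^\varepsilon$ be the jump generator, $Q^\varepsilon_t$ the semigroup, and $K_t^\varepsilon=B^\varepsilon P_t$. The usual formula for a bounded perturbation reads

$$Q_t^\varepsilon=P_t+\int_0^tQ_s^\varepsilon K_{t-s}^\varepsilon\,ds.$$

By (3.2), $K^\varepsilon_t$ satisfies (3.6). Hence $Q_t^\varepsilon$ is given by (5.1) with $K^\varepsilon$ in place of $K$.

*Convergence.* Say that $f_\varepsilon\to f$ *boundedly*, along a sequence $\varepsilon\downarrow0$, if the convergence is pointwise and $\sup\|f_\varepsilon\|_*<\infty$. In that case $P_tf_\varepsilon\to P_tf$ boundedly.

For fixed $t,q,x$, estimate (3.5) shows that the difference quotient of $P_tf_\varepsilon$ with step $r$ is within $Cr$ of $\psi_tf_\varepsilon(q,x)$, uniformly in $\varepsilon$. It follows that both $\psi_tf_\varepsilon(q,x)$ and the quotient with step $\varepsilon$ converge to $\psi_tf(q,x)$. Thus $K_tf_\varepsilon$ and $K_t^\varepsilon f_\varepsilon$ converge boundedly to $K_tf$. By (5.1), both $Q_tf_\varepsilon$ and $Q_t^\varepsilon f_\varepsilon$ converge boundedly to $Q_tf$.

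Consequently $Q_t$ is positive, preserves constants and bounded pointwise limits, and satisfies the semigroup law. It is therefore a Markov transition function on $\mathcal S$.

*Identification.* Let $t\le1$ and $X_0^\varepsilon=x$. By the Burkholder–Davis–Gundy inequality,

$$\mathbb E\Big\|\int_0^t\mathrm{pr}_{X^\varepsilon_s}dW_s\Big\|^4\le Ct\int_0^t\mathbb E\big(N(X_s^\varepsilon)+1\big)^2ds\le Ct^2\,2^{N(x)}.$$

The sum of the norms of the jumps is dominated by $\varepsilon$ times a Poisson variable of mean $\beta t/\varepsilon$. Truncating and letting $\varepsilon\downarrow0$ gives $\int\|y-x\|^4Q_t(x,dy)\le Ct^22^{N(x)}$. By Kolmogorov's criterion, the Markov process $X$ with kernels $Q_t$ and initial value $g$ has a continuous $\mathcal C$-valued version.

For $h\in H$ and $\Phi\in C_c^\infty(\mathbb R)$, put $\varphi(x)=\Phi((x,h))$. The generator of $X^\varepsilon$ applied to $\varphi$ converges boundedly to

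$$\mathcal L\varphi(x)=\tfrac12\Phi''((x,h))\,\|\mathrm{pr}_xh\|^2+\Phi'((x,h))\,(b(x),h).$$

Hence $Q_t\varphi=\varphi+\int_0^tQ_s\mathcal L\varphi\,ds$. It follows that $M_t=X_t-g-\int_0^tb(X_s)\,ds$ is a continuous martingale with covariation $\int_0^t\mathrm{pr}_{X_s}ds$. Also $\mathbb E\int_0^TN(X_s)\,ds<\infty$.

As in [10], take an independent cylindrical Wiener process $W'$ and set $W=M+\int(\mathrm{Id}-\mathrm{pr}_X)\,dW'$. By Lévy's characterization, $W$ is a cylindrical Wiener process, and $(X,W)$ solves (1.1). ∎

**Proof of Corollary 3.** Existence and uniqueness follow from Theorems 1 and 2 and the existence theorem of [7].

Let $\Xi$ be the measure on $\mathcal S$ defined as follows. On functions with jumps $q_1<\dots<q_n$ and values $x_0<\dots<x_n$, it equals

$$2^n\prod_{i=0}^n(q_{i+1}-q_i)\ d\xi(q_1)\cdots d\xi(q_n)\ dx_0\cdots dx_n,\qquad q_0=0,\quad q_{n+1}=1. \tag{5.2}$$

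The paper [9] constructs a $\Xi$-symmetric diffusion that solves (1.1)–(1.2) up to its lifetime, for $\Xi$-almost every starting point. (In its normalization, the potential is $2\xi$.) It also proves that the lifetime is infinite if $\xi$ is constant near $0$ and near $1$. Whenever the lifetime is infinite, Theorem 1 identifies this diffusion with ours and with that of [7].

For general $\xi$, put $\xi_k(u)=\xi\big((u\vee\frac1k)\wedge(1-\frac1k)\big)$. The corresponding semigroup $Q_t^{(k)}$ is then symmetric for the restriction of $\Xi$ to $\{x:J(x)\subset(\frac1k,1-\frac1k]\}$. Since $|\xi_k-\xi|_V\to0$, formulas (3.6) and (5.1) give $Q_t^{(k)}\to Q_t$ in operator norm. Apply dominated convergence to the symmetry identity for indicators of sets of finite $\Xi$-measure. This shows that $Q_t$ is $\Xi$-symmetric. ∎

## 6. Non-atomic initial measures

Let $g\in\mathcal C\setminus\mathcal S$ be bounded, and let $S\subset J(g)$ be finite and nonempty. Let $I$ run over the components of $(0,1)\setminus S$, and let $m_q$ be the length of the shorter component adjacent to $q\in S$. Define

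$$\alpha(S)=\sum_Idg(I)\sqrt{|I|},\qquad\lambda(S)=\sum_{q\in S}\frac1{G_q(g)\sqrt{m_q}},\qquad\kappa(S)=dg(S^c)\sum_{q\in S}\frac1{G_q(g)}.$$

Call $g$ *lacunary* if $\alpha(S_k)\lambda(S_k)+\kappa(S_k)\to0$ along some sequence $(S_k)$. This condition ensures that, with high probability, all gaps outside $S_k$ close before any gap in $S_k$ does.

**Proposition 6.1.** *If $g$ is lacunary, uniqueness in law holds for (1.1). If moreover $b=0$, pathwise uniqueness holds and every solution is adapted to $W$.*

*Proof.* Fix $S=S_k$ and put $t=t_k=\alpha/\lambda>0$. Let $G_*=\min_{q\in S}G_q(g)$. Then

$$\sqrt t/|g|_V\le\sqrt t/G_*\le\lambda\sqrt t=\alpha/\sqrt t=\sqrt{\alpha\lambda},$$

so $t_k\to0$.

Let $X$ be any solution, and let $\tau$ be the first time that one of its gaps in $S$ vanishes. If this happens at $q$ and $\tau\le t$, then (2.1) and (2.2) give

$$G_q(g)\le|G_q(\mathrm{pr}_SW_\tau)|+\beta t+\nu_\tau(S^c).$$

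The process $G_q(\mathrm{pr}_SW)$ is a Brownian motion with variance rate at most $2/m_q$. Also $\mathbb E\nu_{\tau\wedge t}(S^c)\le dg(S^c)+\beta t$. By Markov's inequality,

$$\mathbb P(\tau\le t)\le C\big(\lambda\sqrt t+\kappa+\beta t/G_*\big)\longrightarrow0.$$

Before $\tau$, the endpoints of each component $I$ belong to $J(X_s)\cup\{0,1\}$. By (2.3), $\Gamma_s(I,I)\ge1/|I|$ whenever $\nu_s(I)>0$. Apply (2.4) with $c=|I|^{-1/2}$, stop at $\tau$, and sum over $I$. This gives

$$\mathbb P\big(\tau>t,\ \nu_t(S^c)>0\big)\le\alpha/\sqrt t+2\beta\sqrt t\longrightarrow0.$$

Therefore, with probability tending to one,

$$X_{t_k}=\mathrm{pr}_{S_k}\Big(g+W_{t_k}+\int_0^{t_k}b(X_s)\,ds\Big). \tag{6.1}$$

By Girsanov's theorem and Pinsker's inequality, the law of the right side is within $\beta\sqrt{t_k}$ in total variation of the law of $\mathrm{pr}_{S_k}(g+W_{t_k})$. So the total variation distance between the time-$t_k$ laws of any two solutions tends to zero.

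These laws are carried by $\mathcal S$, by Lemma 2.2. By Theorem 1(a), the distance between the two path laws on $[t_k,\infty)$ also tends to zero. Hence the path laws agree on $[t,\infty)$ for every $t>0$, and thus on $[0,\infty)$.

If $b=0$, then (6.1) says that, with probability tending to one, $X$ agrees on $[t_k,\infty)$ with the coalescing flow started at time $t_k$ from $\mathrm{pr}_{S_k}(g+W_{t_k})$. That flow is an adapted functional of $W$ and does not depend on the solution. This proves the last assertion. ∎

**Proof of Theorem 2.** A solution with $b=0$ exists by [5]. It therefore suffices to show that $\mathbb Q^\theta$-almost every $g$ is lacunary.

By the stick-breaking representation [12],

$$dg=\sum_{j\ge1}V_1\cdots V_{j-1}(1-V_j)\,\delta_{q_j},$$

where the $q_j$ are uniform on $(0,1)$, the $V_j$ have density $\theta v^{\theta-1}$, and all are independent. Let $S_n=\{q_1,\dots,q_n\}$. Then $dg(S_n^c)=V_1\cdots V_n$, so $\kappa_n=\kappa(S_n)$ satisfies

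$$\kappa_n=\sum_{j\le n}\frac{V_j\cdots V_n}{1-V_j},\qquad\kappa_{n+1}=V_{n+1}\Big(\kappa_n+\frac1{1-V_{n+1}}\Big).$$

By subadditivity of the square root,

$$\sup_n\mathbb E\sqrt{\kappa_n}\le\mathbb E\big[(1-V_1)^{-1/2}\big]\sum_{i\ge0}\big(\mathbb E\sqrt{V_1}\big)^i<\infty.$$

Fatou's lemma gives $\liminf\kappa_n<\infty$ almost surely. For any $\Lambda,\varepsilon>0$, the recursion shows that on $\{\kappa_n\le\Lambda\}$ the conditional probability of $\{\kappa_{n+1}\le\varepsilon\}$ is at least a positive constant independent of $n$. By the conditional Borel–Cantelli lemma, $\liminf\kappa_n=0$ almost surely.

Now condition on $V=(V_j)$. For $j>n$, the component of $(0,1)\setminus S_n$ containing $q_j$ has mean length $2/(n+2)$. For $j\le n$, we have $\mathbb P(m_{q_j}\le r)\le2nr$, and so $\mathbb E\,m_{q_j}^{-1/2}\le2\sqrt{2n}$. Therefore

$$\mathbb E[\alpha(S_n)\mid V]\le\sqrt{2/n}\ dg(S_n^c),\qquad\mathbb E[\lambda(S_n)\mid V]\le2\sqrt{2n}\,\sum_{q\in S_n}\frac1{G_q(g)}.$$

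By the Cauchy–Schwarz inequality,

$$\mathbb E\big[\sqrt{\alpha(S_n)\lambda(S_n)}\ \big|\ V\big]\le2\sqrt{\kappa_n}.$$

Choose a $V$-measurable subsequence along which $\kappa_n\to0$. By Fatou's lemma, $\liminf\alpha(S_n)\lambda(S_n)=0$ almost surely along this subsequence. Hence $g$ is almost surely lacunary. ∎
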